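\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\odd}{\operatorname{odd}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\one}{\mathbf{1}}

\title{Linear-Time Maximum Matching on Regular Graphs of Degree $n^{1/2+\epsilon}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dani, Hayes, and Pettie recently proved that the classical matching algorithms take $O(n^2)$ time on $d$-regular graphs, which beats their $O(m\sqrt n)$ worst case once $d=\omega(\sqrt n)$. A randomized $m^{1+o(1)}$-time algorithm for arbitrary graphs has since been announced. Neither bound is linear when $m=o(n^2)$.

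\smallskip

We give a deterministic $O(m)$-time algorithm that reduces any $d$-regular graph to a subgraph with $n^{2+o(1)}/d$ edges that still contains a maximum matching. Combined with the almost-linear algorithm, it finds a maximum matching in optimal $O(m)$ expected time whenever $d\ge n^{1/2+\epsilon}$. Combined with augmenting paths, it gives a deterministic algorithm running in $O(m)+n^{3+o(1)}/d^2$ time, which is $O(m)$ whenever $d\ge n^{2/3+\epsilon}$. The exponent $1/2$ cannot be lowered without solving batches of arbitrary bipartite perfect matching instances in linear time.

\smallskip

The algorithms extend to nearly regular graphs. They depend only on the gap between the maximum and the \emph{average} degree.
\end{abstract}

\section{Introduction}

For over four decades the best bound for maximum matching in sparse nonbipartite graphs was $O(m\sqrt n)$~\cite{MV80,Gabow17}. In September 2026 an OpenAI preprint~\cite{OpenAI26} gave a randomized algorithm running in $m^{1+o(1)}$ time, and Li, Li, and Zhang~\cite{LLZ26} have given one running in $n^{2+o(1)}$ time. For a restricted graph class, the question that remains is whether the problem can be solved in \emph{linear} time.

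\medskip

We study this question for $d$-regular graphs; Table~\ref{tab:history} lists the known bounds. In the bipartite case a perfect matching always exists. It can be found in deterministic linear time~\cite{COS01}, or in $O(n\log n)$ time with randomization~\cite{GKK13}. A regular nonbipartite graph need not have a perfect matching, and progress has been slower. Yuster~\cite{Yuster13} found a maximum matching in $O(n^2\log n)$ time. Dani and Hayes~\cite{DH25} matched all but $n/(d+1)$ vertices in randomized $O(n\log n)$ time, and observed that guaranteeing more can require $\Omega(m)$ time.\footnote{For even $d$ and algorithms that never err, the reason is short. On a disjoint union of two or more $(d+1)$-cliques, the algorithm must inspect every edge of all cliques but one. Otherwise uninspected edges $ab$ and $a'b'$ of different cliques could be replaced by $aa'$ and $bb'$, which preserves regularity and enlarges the maximum matching.}
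Most recently Dani, Hayes, and Pettie~\cite{DHP26} showed that every blocking flow-type algorithm finishes in $O(n/d)$ phases, hence in $O(n^2)$ time. This is linear only when $d=\Omega(n)$.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}
\multicolumn{3}{l}{\textsc{Maximum Matching in $d$-Regular Nonbipartite Graphs}}\\
\multicolumn{1}{l}{\textsc{Authors}} & \multicolumn{1}{l}{\textsc{Time Bound}} & \multicolumn{1}{l}{\textsc{Notes}}\\\hline
Micali \& Vazirani~\cite{MV80} & $O(m\sqrt n)$ & All graphs\\\hline
Yuster~\cite{Yuster13} & $O(n^2\log n)$ & \\\hline
Dani, Hayes \& Pettie~\cite{DHP26} & $O(n^2)$ & Linear if $d=\Omega(n)$\\\hline
OpenAI~\cite{OpenAI26} & $m^{1+o(1)}$ & Randomized, all graphs\\\hline
Li, Li \& Zhang~\cite{LLZ26} & $n^{2+o(1)}$ & Randomized, all graphs\\\hline
\textbf{New} & $O(m)+n^{2+o(1)}/d$ & Las Vegas, linear if $d\ge n^{1/2+\epsilon}$\\
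\textbf{New} & $O(m)+n^{3+o(1)}/d^2$ & Deterministic, linear if $d\ge n^{2/3+\epsilon}$\\\hline
\multicolumn{3}{l}{\ }\\
\multicolumn{3}{l}{\textsc{Nearly Regular Graphs} (degrees in $[\Delta+1-\rho,\Delta]$)}\\\hline
Yuster~\cite{Yuster13} & $O(\rho n^2\log n)$ & \\\hline
Dani, Hayes \& Pettie~\cite{DHP26} & $O(\rho n^2)$ & \\\hline
\textbf{New} & $O(m)+\rho n^{2+o(1)}/\Delta$ & Las Vegas, linear if $\rho\le\Delta^2/n^{1+\epsilon}$\\
\textbf{New} & $O(m)+\rho^2 n^{3+o(1)}/\Delta^2$ & Deterministic, linear if $\rho\le\Delta^{3/2}/n^{1+\epsilon}$\\\hline
\end{tabular}
\caption{Algorithms for exact maximum matching. Here $\epsilon>0$ is any constant.}
\label{tab:history}
\end{table}

\subsection{New Results}

The bound of~\cite{DHP26} improves on $O(m\sqrt n)$ when $d=\omega(\sqrt n)$. We obtain linear time on that entire range, up to a factor $n^{o(1)}$ in its endpoint. For a $d$-regular graph $G$ we prove the following.

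\begin{enumerate}[(i)]
\item A subgraph with $n^{2+o(1)}/d$ edges that contains a maximum matching of $G$ can be computed deterministically in $O(m)$ time (Theorem~\ref{thm:main}).
\item A maximum matching can be computed by a Las Vegas algorithm in $O(m)+n^{2+o(1)}/d$ time, and deterministically in $O(m)+n^{3+o(1)}/d^2$ time (Corollary~\ref{cor:time}). These bounds are $O(m)$ for $d\ge n^{1/2+\epsilon}$ and $d\ge n^{2/3+\epsilon}$, respectively.
\item Below degree $\sqrt n$, a $d$-regular graph can encode $d$ arbitrary bipartite perfect matching instances, each with $\Theta(n/d)$ vertices and degrees up to $d$ (Theorem~\ref{thm:hard}). These instances can account for a constant fraction of its edges.
\item For even $d\ge\sqrt n$, a blocking flow-type algorithm may need $\Omega(n/d)$ phases (Theorem~\ref{thm:phases}). Thus (ii) cannot be obtained by sharpening the phase count of~\cite{DHP26}.
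\end{enumerate}

The Las Vegas bound uses the preprint~\cite{OpenAI26} as a black box. Nothing else in the paper depends on it, and it is the only source of randomness. We do not obtain deterministic linear time for $d$ between $n^{1/2+\epsilon}$ and $n^{2/3}$, although by (i) this follows from any deterministic almost-linear algorithm for general graphs. We also do not obtain linear time for $d\le\sqrt n$, and (iii) shows what that would entail.

\medskip

The idea behind (i) is that an obstruction to a larger matching in a regular graph corresponds to a cut with only $O(n)$ edges in its bipartite double cover. We group most vertices of the cover into $O(n/d)$ \emph{clusters} that such cuts can barely split. We keep every edge that is not inside a cluster, and very few of the others. To do this in linear time we grow the clusters along a sequence of subgraphs of doubling degree, and apply expensive subroutines only to edges at vertices that are not yet clustered.

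Several ingredients come from earlier work. The closest analogue of (i) is due to Goel, Kapralov, and Khanna~\cite{GKK10}, who showed that $\tilde O(n^2/d)$ uniformly sampled edges of a regular \emph{bipartite} graph contain a perfect matching. Sampling fails for nonbipartite graphs, as the example in the footnote shows. Halving degrees along Euler tours is classical~\cite{GK82}. Cole and Hopcroft~\cite{CH82} used edge weights to thin out a bipartite graph while preserving its degrees, and Yuster~\cite{Yuster13} also works upward through halved graphs. Clusters that small cuts cannot split underlie the edge connectivity algorithm of Kawarabayashi and Thorup~\cite{KT19}. Saranurak~\cite{Saranurak21} and Abboud, Krauthgamer, and Trabelsi~\cite{AKT22} obtain such clusters from expander decompositions of the whole graph, which takes superlinear time.

\subsection{Organization}

Section~\ref{sect:bipartite} sparsifies nearly regular bipartite graphs. Section~\ref{sect:nonbipartite} applies this to the double cover and derives the matching algorithms, for regular and nearly regular graphs at once. Results (iii) and (iv) are proved in Appendices~\ref{sect:hard} and~\ref{sect:phases}.

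\section{Bipartite Graphs}\label{sect:bipartite}

Graphs are simple unless stated otherwise and are given by adjacency lists on a word RAM. We identify an edge set $E$ with the spanning subgraph it forms, and write $\deg_E$ and $N_E$ for degrees and neighborhoods in it. The set of edges with exactly one endpoint in $X$ is $\delta(X)$. Degrees and edge weights are extended to sets by summation.

Throughout this section $B$ is a bipartite graph with sides $V^+,V^-$ of $n$ vertices each and maximum degree at most $\Delta\le n$, and $k$ is a number satisfying
\begin{equation}\label{eq:k}
k\ge n/\Delta \qquad\text{and}\qquad |E(B)|\ge (n-k)\Delta .
\end{equation}
Thus $\sum_v(\Delta-\deg_B(v))\le k\Delta$ on each side. We use two known algorithms.

\begin{lemma}[Expander decomposition~\cite{CGLNPS20}]\label{lem:expander}
There is an integer $\gamma=n^{o(1)}$ and a deterministic algorithm that, given a graph $J$ on $2n$ vertices, partitions the vertices in $O(\gamma(n+|J|))$ time so that at most $|J|/16$ edges join different parts. For every part $Z$ and every $X\subseteq Z$, at least $\min\{\vol(X),\vol(Z\setminus X)\}/\gamma$ edges join $X$ to $Z\setminus X$, where $\vol$ is the sum of degrees in $J[Z]$.
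\end{lemma}

\begin{lemma}[Nagamochi and Ibaraki~\cite{NI92}]\label{lem:forests}
Given a multigraph and an integer $\lambda$, one can compute in deterministic linear time edge sets $T_1,\ldots,T_\lambda$ such that each $T_j$ is a maximal spanning forest of the multigraph with $T_1\cup\cdots\cup T_{j-1}$ deleted.
\end{lemma}

Fix the following parameters. We make no attempt to optimize constants.
\begin{equation}\label{eq:params}
\ell=\floor{\log_2 n}+1,\qquad t=\ceil{1000k},\qquad x=4\gamma\ell^2t,\qquad s=500x .
\end{equation}
Both $x$ and $s$ are $kn^{o(1)}$.

\begin{theorem}\label{thm:bipartite}
Suppose $\Delta\ge s$. In deterministic $O(|E(B)|+\gamma\ell ns)$ time one can compute a set $R\subseteq E(B)$ of $O(\ell ns)$ edges and nonnegative edge weights $w$, vanishing outside $R$, with the following properties.
\begin{enumerate}[(a)]
\item $w(\delta(v))=\deg_B(v)$ for every vertex $v$.
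\item If $Y\subseteq V^+$ and $|N_R(Y)|\le |Y|+800k$, then $N_R(Y)=N_B(Y)$.
\item Call a vertex set $X$ \emph{poor} if $|X|\ge 6$ and $w(\delta(X))<2.5\Delta$. Any family of pairwise disjoint poor sets has at most $140k$ members.
\end{enumerate}
\end{theorem}

\subsection{Halving the Degrees}

\begin{lemma}\label{lem:halve}
Given $E\subseteq E(B)$, one can find in $O(n+|E|)$ time disjoint sets $F,E'\subseteq E$ such that $F$ is a forest and $\deg_E(v)=\deg_F(v)+2\deg_{E'}(v)$ for every $v$.
\end{lemma}

\begin{proof}
Root a maximal spanning forest of $E$ and process it from the leaves upward. Add the edge from $v$ to its parent to $F$ if $v$ currently has odd degree in $E\setminus F$. Afterward every non-root has even degree in $E\setminus F$, and by parity so does every root. Hence $E\setminus F$ splits into closed trails, which have even length because $B$ is bipartite. Let $E'$ consist of every second edge of each trail.
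\end{proof}

After $\ell$ successive applications of Lemma~\ref{lem:halve} no edges remain. Give the successive forests weights $1,2,4,\ldots$. We call the resulting weight function the \emph{compression} of $E$. It is supported on at most $2n\ell$ edges of $E$, has total weight $\deg_E(v)$ at every $v$, and takes $O(|E|+n\ell)$ time to compute.

Let $\Delta_i=\Delta/2^i$, and choose $L$ so that $s\le\Delta_L<2s$. Note that $L+1\le\ell$. Put $E_0=E(B)$, and for $i<L$ let $F_i,E_{i+1}$ be the result of applying Lemma~\ref{lem:halve} to $E_i$. Then
\begin{equation}\label{eq:degrees}
\deg_B(v)=\sum_{j<i}2^j\deg_{F_j}(v)+2^i\deg_{E_i}(v),
\end{equation}
so $E_i$ has maximum degree at most $\Delta_i$ and $|E_i|\le|E_0|/2^i$. The shortfall $\mu_i=n\Delta_i-|E_i|$ satisfies $\mu_0\le k\Delta$ and $\mu_{i+1}=(\mu_i+|F_i|)/2\le\mu_i/2+n$. Hence $\mu_i\le k\Delta+2n\le 3kn$, and
\begin{equation}\label{eq:shortfall}
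\sum_{v}\bigl(\Delta_i-\deg_{E_i}(v)\bigr)=2\mu_i\le ns/2 .
\end{equation}

\subsection{Growing Clusters}

We maintain disjoint subsets of $V^+\cup V^-$, called \emph{clusters}. A vertex in no cluster is \emph{loose}, and initially all vertices are loose. We perform rounds $i=L,L-1,\ldots,0$, each of which has two steps.

\begin{description}
\item[Seed.] Let $J_i$ be the set of edges of $E_i$ with at least one loose endpoint, and apply Lemma~\ref{lem:expander} to $J_i$. A loose vertex is \emph{anchored} if it has at least $\Delta_i/2$ $J_i$-neighbors in its own part. In each part with at least $s$ anchored vertices, these vertices become a new cluster. Existing clusters are unchanged.
\item[Merge.] Form the multigraph whose nodes are the clusters and whose edges are the edges of $E_i$ joining different clusters. Apply Lemma~\ref{lem:forests} with $\lambda=\floor{2x\Delta_i}$. Replace the clusters in each component of $T_\lambda$ by their union.
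\end{description}

Let $P_i=J_i\cup T_1\cup\cdots\cup T_\lambda\subseteq E_i$ be the set of edges \emph{protected} in round $i$. Every cluster has at least $s$ vertices, and $P_L=E_L$.

\begin{lemma}\label{lem:sizes}
At the end of round $i$ the following hold.
\begin{enumerate}
\item Every edge of $E_i\setminus P_i$ has both endpoints in the same cluster.
\item There are at most $10ns/\Delta_i$ loose vertices.
\item $|P_i|\le 21ns$.
\item There are at most $100n/\Delta_i$ clusters.
\end{enumerate}
\end{lemma}

\begin{proof}
An edge of $E_i\setminus P_i$ has no loose endpoint. If it joins two clusters before the merge step, then by the maximality of $T_\lambda$ they are merged. This proves (1).

We prove the rest by induction over the rounds. Round $i$ begins with at most $20ns/\Delta_i$ loose vertices and at most $200n/\Delta_i$ clusters. For $i=L$ this holds because $\Delta_L<2s$, and for $i<L$ it is the inductive hypothesis. In particular $|J_i|\le 20ns$.

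Let $v$ be loose but not anchored. All its $E_i$-edges are in $J_i$. Therefore $\Delta_i-\deg_{E_i}(v)$, plus the number of $J_i$-edges from $v$ to other parts, exceeds $\Delta_i/2$. By \eqref{eq:shortfall} and Lemma~\ref{lem:expander}, these quantities sum to at most $ns/2+2|J_i|/16\le 3ns$. So there are at most $6ns/\Delta_i$ such vertices. Since $B$ is simple, a part containing an anchored vertex has at least $\Delta_i/2$ vertices. There are thus at most $4n/\Delta_i$ such parts, and in each of them fewer than $s$ anchored vertices stay loose. This proves (2).

The seed step creates at most $4n/\Delta_i$ clusters, so the multigraph of the merge step has at most $204n/\Delta_i$ nodes. Its $\lambda$ forests have at most $408nx\le ns$ edges in total, which proves (3).

For (4), let $g(v)$ be the number of $E_i$-edges from $v$ to its own cluster at the end of the round, with $g(v)=0$ if $v$ is loose. By (1), (3), and \eqref{eq:shortfall},
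\[
\sum_v\bigl(\Delta_i-g(v)\bigr)\le ns/2+2|P_i|\le 43ns ,
\]
and all terms are nonnegative. A cluster of size at most $\Delta_i/2$ has at least $s$ vertices, each contributing at least $\Delta_i/2$ to this sum. Hence there are at most $86n/\Delta_i$ such clusters. There are at most $4n/\Delta_i$ larger ones.
\end{proof}

Call a vertex set $X$ \emph{light} if $|P_i\cap\delta(X)|\le 2\ell t\Delta_i$ for every $i\in[0,L]$. It is important that this definition refers only to protected edges.

\begin{lemma}\label{lem:light}
If $X$ is light, then the final clusters $A$ satisfy
\[
\sum_A\min\{|A\cap X|,\,|A\setminus X|\}\le x .
\]
\end{lemma}

\begin{proof}
We follow the algorithm and label each cluster \emph{in} or \emph{out}. A clustered vertex is \emph{misplaced} if it belongs to $X$ and its cluster is out, or it does not belong to $X$ and its cluster is in. We show inductively that each seed step creates at most $x/\ell$ misplaced vertices, and that each merge step unites only clusters with equal labels, so that the union can inherit the label. As there are at most $\ell$ rounds, at most $x$ vertices are ever misplaced, which gives the lemma.

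Suppose the seed step of round $i$ creates a cluster inside the part $Z$. Label it in if $\vol(Z\cap X)\ge\vol(Z\setminus X)$, and out otherwise. Its misplaced vertices lie on the side of smaller volume, and each has degree at least $\Delta_i/2$ in $J_i[Z]$. By Lemma~\ref{lem:expander} that volume is at most $\gamma|J_i[Z]\cap\delta(X)|$. Summing over the parts, the number of new misplaced vertices is at most
\[
\frac{\gamma\,|P_i\cap\delta(X)|}{\Delta_i/2}\le 4\gamma\ell t=x/\ell .
\]

Now consider the merge step. An edge of $P_i$ between clusters with different labels either lies in $\delta(X)$ or has a misplaced endpoint. The number of such edges is at most
\[
2\ell t\Delta_i+x\Delta_i\le 1.5x\Delta_i<\lambda .
\]
Two clusters connected in $T_\lambda$ are, by maximality, connected in every $T_j$. They are therefore joined by $\lambda$ edge-disjoint paths of protected edges in the multigraph. The label is constant along at least one of these paths, so the two clusters have the same label.
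\end{proof}

\subsection{The Sparse Subgraph}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $c_i$ be the compression of $E_i\setminus P_i$, and define
\[
w_i=\sum_{j<i}2^j\,\one_{F_j}+2^i\,(\one_{P_i}+c_i),
\qquad
w=\frac12\,w_L+\frac1{2(L+1)}\sum_{i=0}^L w_i .
\]
Each vertex also \emph{selects} $x+1$ of its edges in $E_0\setminus P_0$, or all of them if it has fewer. Let $R$ consist of the support of $w$ and all selected edges. Then
\[
|R|\le \ell\,(2n+21ns+2n\ell)+2n(x+1)=O(\ell ns).
\]
Level $i$ takes $O(|E_i|+n\ell)$ time for halving, merging, and compressing, plus $O(\gamma ns)$ time for the expander decomposition. Since $|E_i|$ decreases geometrically, the total time is as claimed.

By \eqref{eq:degrees}, every $w_i$ has total weight $\deg_B(v)$ at $v$. So does their convex combination $w$, which proves (a). Every edge of $P_i$ has $w$-weight at least $2^i/(2\ell)$, and hence
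\begin{equation}\label{eq:light}
w(\delta(X))\le t\Delta\quad\Longrightarrow\quad X\text{ is light.}
\end{equation}

\paragraph{Property (b).}
Let $X=Y\cup N_R(Y)$. All the weight at $Y$ goes to $N_R(Y)$, so by (a) and \eqref{eq:k},
\[
w(\delta(X))=\deg_B(N_R(Y))-\deg_B(Y)\le\Delta|N_R(Y)|-\Delta|Y|+k\Delta\le 801k\Delta .
\]
Thus $X$ is light. Suppose $B$ has an edge $uv$ with $u\in Y$ and $v\notin N_R(Y)$. This edge is not in $R$, so it is in $E_0\setminus P_0$, and by Lemma~\ref{lem:sizes}(1) its endpoints lie in one final cluster $A$. Neither endpoint selected $uv$. Each of them therefore selected $x+1$ other edges, all inside $A$. The edges selected by $u$ end in $N_R(Y)\subseteq X$. The edges selected by $v$ end in $V^+\setminus Y$, since $v\notin N_R(Y)$, and so they end outside $X$. Hence $|A\cap X|$ and $|A\setminus X|$ both exceed $x$, contradicting Lemma~\ref{lem:light}.

\paragraph{Property (c).}
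We claim that every poor set $X$ satisfies one of the following.
\begin{itemize}
\item $X$ contains a vertex of degree less than $0.9\Delta$ in $B$.
\item $|X|>\Delta/10$.
\item $X$ contains more than half of some final cluster.
\end{itemize}
In a disjoint family, at most $20k$ sets are of the first kind, at most $20n/\Delta\le20k$ are of the second, and at most $100n/\Delta\le 100k$ are of the third, by \eqref{eq:k} and Lemma~\ref{lem:sizes}(4). So the claim implies (c).

Suppose $X$ is poor and of none of these kinds. It is light by \eqref{eq:light}. As it contains at most half of each cluster, Lemma~\ref{lem:light} shows that it has at most $x$ clustered vertices. A loose vertex of $X$ has all its edges in $P_0$, and at least $0.8\Delta$ of them leave $X$. It therefore contributes at least $0.4\Delta/\ell$ to $w(\delta(X))$, so $X$ has fewer than $7\ell\le x$ loose vertices. Altogether $|X|\le 2x$.

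Since $P_L=E_L$ and the sets $F_0,\ldots,F_{L-1},E_L$ are disjoint, no edge has $w_L$-weight above $2^L\le\Delta/s$. Each vertex of $X$ thus sends $w_L$-weight at most $2x\Delta/s=\Delta/250$ to other vertices of $X$, and at least $0.89\Delta$ out of $X$. It follows that
\[
w(\delta(X))\ge\tfrac12\,w_L(\delta(X))\ge\tfrac12\cdot6\cdot0.89\Delta>2.5\Delta ,
\]
a contradiction.
\end{proof}

\section{Nonbipartite Graphs}\label{sect:nonbipartite}

Let $G=(V,E)$ have $n$ vertices, $m$ edges, maximum degree $\Delta$, and average degree $d=2m/n\ge1$. Define
\begin{equation}\label{eq:kG}
k=\frac{(\Delta+1-d)\,n}{\Delta},\qquad\text{so that}\qquad k\Delta=n+\sum_{v\in V}\bigl(\Delta-\deg_G(v)\bigr).
\end{equation}
If $G$ is $d$-regular then $k=n/d$. Write $\nu(G)$ for the size of a maximum matching and $\odd(G)$ for the number of components of odd order. The Tutte--Berge formula~\cite{Berge58} states that
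\[
n-2\nu(G)=\max_{S\subseteq V}\bigl(\odd(G-S)-|S|\bigr).
\]

\begin{theorem}\label{thm:main}
A spanning subgraph $H$ of $G$ with at most $kn^{1+o(1)}$ edges and $\nu(H)=\nu(G)$ can be computed deterministically in $O(m)$ time. In particular, if $G$ is $d$-regular then $H$ has at most $n^{2+o(1)}/d$ edges.
\end{theorem}

Take the parameters \eqref{eq:params}, and note that $\gamma\ell ns=kn^{1+o(1)}$. If $m\le\gamma\ell ns$ we return $H=G$. So assume $m>\gamma\ell ns$, which implies $\Delta\ge s$.

Let $B$ be the \emph{double cover} of $G$. It has vertices $v^+,v^-$ for each $v\in V$, and edges $u^+v^-$ and $v^+u^-$ for each $uv\in E$. For $W\subseteq V$ let $W^+,W^-$ be its two copies and let $\widehat W=W^+\cup W^-$. By \eqref{eq:kG} the graph $B$ satisfies \eqref{eq:k}, so Theorem~\ref{thm:bipartite} produces $R$ and $w$ in $O(m)$ time. Let $H$ consist of the edges of $G$ that have at least one copy in $R$. It remains to prove $\nu(H)=\nu(G)$.

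\begin{lemma}\label{lem:few}
If $\odd(H-S)\ge|S|$, then $H-S$ has at most $704k$ odd components with more than one vertex.
\end{lemma}

\begin{proof}
Let these components be $K_1,\ldots,K_q$, and let $I$ be the set of isolated vertices of $H-S$. By assumption $|S|\le|I|+q$. Every edge of $R$ that is incident to $\widehat I$, or that leaves some $\widehat K_j$, has its other endpoint in $\widehat S$. By Theorem~\ref{thm:bipartite}(a),
\[
2\deg_G(I)+\sum_{j=1}^q w(\delta(\widehat K_j))\le 2\deg_G(S)\le 2\Delta(|I|+q).
\]
Since $\deg_G(I)\ge\Delta|I|-k\Delta$, the sum over $j$ is at most $2\Delta(q+k)$. The sets $\widehat K_j$ are disjoint and have at least six vertices each. By Theorem~\ref{thm:bipartite}(c), all but at most $140k$ terms of the sum are at least $2.5\Delta$. Hence $2.5(q-140k)\le2(q+k)$, that is, $q\le704k$.
\end{proof}

\begin{lemma}\label{lem:same}
If $\odd(H-S)\ge|S|$, then no edge of $G$ joins two different components of $H-S$.
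\end{lemma}

\begin{proof}
Define $I$ and $q$ as above, and let $u\in V\setminus S$. Put $K=\emptyset$ if $u\in I$, and otherwise let $K$ be the component of $u$ in $H-S$. The set $Y=(I\cup K)^+$ contains $u^+$ and satisfies $N_R(Y)\subseteq(S\cup K)^-$. By Lemma~\ref{lem:few},
\[
|N_R(Y)|\le|S|+|K|\le|I|+q+|K|\le|Y|+704k .
\]
Theorem~\ref{thm:bipartite}(b) now gives $N_B(Y)\subseteq(S\cup K)^-$. Thus every neighbor of $u$ in $G$ lies in $S\cup K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the Tutte--Berge formula for $H$, some set $S$ has $\odd(H-S)-|S|=n-2\nu(H)\ge0$. By Lemma~\ref{lem:same}, the components of $G-S$ and of $H-S$ have the same vertex sets. Therefore
\[
n-2\nu(G)\ge\odd(G-S)-|S|=n-2\nu(H).
\]
As $H$ is a subgraph of $G$, we conclude that $\nu(H)=\nu(G)$.
\end{proof}

Any matching algorithm can now be run on $H$ in place of $G$. We use three known results.
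\begin{itemize}
\item Given a matching, one can find an augmenting path or verify that none exists in deterministic linear time~\cite{GT85}.
\item There is a randomized algorithm that, on a graph with $p$ vertices and edges in total, always halts in $p^{1+o(1)}$ time and outputs a maximum matching with probability at least $2/3$~\cite{OpenAI26}.
\item There is $\beta=n^{o(1)}$ such that any graph with $n$ vertices, $m'$ edges, and maximum degree $\Delta'$ can be properly edge-colored with $\Delta'+1$ colors in deterministic $O(\beta(n+m'))$ time~\cite{ABBCSZ25}. We take $\beta$ to be a power of two.
\end{itemize}

\begin{lemma}\label{lem:start}
A matching of $G$ with at most $(3\beta+1)k$ free vertices can be found deterministically in $O(m+\beta n)$ time.
\end{lemma}

\begin{proof}
We halve $G$ as in~\cite{Yuster13}. Join a dummy vertex to all vertices of odd degree. Color the edges of each component alternately red and blue along an Euler tour, starting at the dummy vertex in its component. Keep the real edges of whichever color has more of them. At least half the edges survive, and each vertex $v$ keeps at most $\deg(v)/2+1$ edges.

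After $j$ such steps every degree is at most $\deg_G(v)/2^j+2$, and the number of edges lies between $m/2^j$ and $m/2^j+n$. Stop when $2^j=\beta$ and edge-color the remaining graph. This takes $O(m+\beta n)$ time in all. The largest color class has at least $(m/\beta)/(\Delta/\beta+3)$ edges, so the number of vertices it leaves free is at most
\[
n-\frac{2m}{\Delta+3\beta}=\frac{n\Delta-2m+3\beta n}{\Delta+3\beta}\le(3\beta+1)k. \qedhere
\]
\end{proof}

\begin{corollary}\label{cor:time}
A maximum matching of $G$ can be computed
\begin{enumerate}[(a)]
\item by a Las Vegas algorithm in $O(m)+kn^{1+o(1)}$ time, in expectation and with high probability;
\item deterministically in $O(m)+k^2n^{1+o(1)}$ time.
\end{enumerate}
For $d$-regular graphs and any fixed $\epsilon>0$, the first bound is $O(m)$ when $d\ge n^{1/2+\epsilon}$, and the second is $O(m)$ when $d\ge n^{2/3+\epsilon}$.
\end{corollary}

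\begin{proof}
Compute $H$ by Theorem~\ref{thm:main}. For (a), run the algorithm of~\cite{OpenAI26} on $H$ until its output is a matching with no augmenting path in $H$. Each trial, including the check, takes $kn^{1+o(1)}$ time. The number of trials is $O(1)$ in expectation and $O(\log n)$ with high probability.

For (b), let $M$ be the matching of Lemma~\ref{lem:start}, and augment it to a maximum matching of $H\cup M$. This takes $O(\beta k)$ searches, each costing $kn^{1+o(1)}$ time.

For regular graphs, substitute $k=n/d$ and $m=nd/2$.
\end{proof}

The bounds for nearly regular graphs in Table~\ref{tab:history} follow by substituting $k\le\rho n/\Delta$. They hold whenever the \emph{average} degree is at least $\Delta+1-\rho$, with no assumption on the minimum degree.

\medskip

The next theorem explains why the threshold $\sqrt n$ appears.

\begin{theorem}\label{thm:hard}
Let $3\le d\le p$, and let $G_1,\ldots,G_d$ be bipartite graphs with $p$ vertices on each side and maximum degree at most $d$. In $O(pd^2)$ time one can construct a $d$-regular graph $G$ on $\Theta(pd)$ vertices that contains $G_1,\ldots,G_d$ as disjoint subgraphs. The graph $G$ has a perfect matching if and only if every $G_j$ does, and every perfect matching of $G$ contains a perfect matching of each $G_j$.
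\end{theorem}

Fix $0<\alpha<1/2$ and take $p=\Theta(d^{(1-\alpha)/\alpha})$, so that $d=\Theta(n^\alpha)$. A linear-time algorithm for regular graphs of this degree would solve the $d$ instances in $O(pd)$ time apiece. That is linear time for instances of average degree $\Theta(d)$. We know of no published algorithm that achieves this, even amortized over a batch.

\appendix

\section{Proof of Theorem~\ref{thm:hard}}\label{sect:hard}

For $d=3$, Biedl~\cite{Biedl01} gave a linear-time reduction from matching in general graphs. To reach degree $\sqrt n$ we adapt the balloon and router gadgets that Dani, Hayes, and Pettie~\cite{DHP26} used to force long augmenting paths. The \emph{free degree} of a vertex is $d$ minus its current degree. Let $f=d-2$ if $d$ is even and $f=d-1$ if $d$ is odd, so that $d/2\le f<d$.

\paragraph{Balloons.}
A balloon consists of a \emph{body} and one further vertex, its \emph{knot}. For even $d$, the body is $K_{d+1}$ minus an edge, and the knot is adjacent to both ends of that edge. For odd $d$, the body is $K_{d+2}$ minus a two-edge path and a perfect matching of the other $d-1$ vertices, and the knot is adjacent to the middle vertex of the path. In both cases the body has odd order, its vertices have degree $d$, the knot has free degree $f$, and the balloon has a perfect matching.

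\paragraph{Blocks.}
Let $m_j=3pd-2pf-|E(G_j)|$. Since $|E(G_j)|\le pd$ and $d/2\le f<d$, we have $2p\le m_j\le 2pd$. List the edges of $d$ disjoint perfect matchings of $K_{2p,2p}$, one matching after another, and let $G_j'$ consist of the first $m_j$ edges. Then $G_j'$ has a perfect matching and maximum degree at most $d$. The $j$th \emph{block} is the disjoint union of $G_j$ and $G_j'$. Its left and right sides each have $3p$ vertices and total free degree exactly $2pf$.

\paragraph{Routers.}
A router is a $(d-f)$-regular bipartite graph with $2p$ vertices on each side. It has a perfect matching, and each of its vertices has free degree $f$.

\paragraph{Assembly.}
We \emph{join} a side of a block to $2p$ vertices of free degree $f$ as follows. List the $2pf$ missing half-edges of the side, vertex by vertex, and attach the $i$th one to vertex number $i\bmod 2p$. This uses up all the free degree involved, and creates no parallel edges because $d\le2p$.

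Join the left side of block $1$ to the knots of $2p$ balloons. For each $j<d$, take a new router, join the right side of block $j$ to its left side, and join the left side of block $j+1$ to its right side. Finally join the right side of block $d$ to the knots of $2p$ further balloons. The result $G$ is $d$-regular, has $\Theta(pd)$ vertices, and can be built in linear time.

If every $G_j$ has a perfect matching, then so does every balloon, block, and router, and hence so does $G$. Conversely, consider a perfect matching of $G$. Each knot is matched into its own body, because the body has odd order and no other outside neighbor. The left side of block $1$ must then be matched into its right side, and since the sides have equal size, the block is matched internally. The same reasoning applies in turn to the first router, to block $2$, and so on. Each $G_j$ is a union of components of its block, so it too is matched internally. \qed

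\section{A Lower Bound for Blocking Flows}\label{sect:phases}

In each phase, a blocking flow-type algorithm augments along a maximal set of vertex-disjoint shortest augmenting paths. In particular, the first phase may produce any maximal matching.

\begin{theorem}\label{thm:phases}
For every even $d\ge2$ and every integer $c\ge4$, there is a $d$-regular bipartite graph on $n=cd$ vertices with a maximal matching from which any blocking flow-type algorithm needs $\min\{d/2,\floor{c/4}\}=\Omega(\min\{d,n/d\})$ further phases.
\end{theorem}

\begin{proof}
Take sets $V_i$ of $d/2$ vertices, indexed by $i\in\mathbb Z_{2c}$, and join each $V_i$ completely to $V_{i+1}$. Describe a matching by the numbers $b_i$ of its edges between $V_i$ and $V_{i+1}$. Any nonnegative integers with $b_{i-1}+b_i\le d/2$ for all $i$ arise from some matching.

Let $h=\min\{d/2,\floor{c/4}\}$. Start with $b_i=d/2$ for even $i$ and $b_i=0$ for odd $i$. For each $j=0,\ldots,h-1$ make \emph{change $j$}: for all $i\in[-2j,2j+2]$, decrease $b_i$ by one if $i$ is even and increase it by one if $i$ is odd. The resulting matching has one free vertex in each of $V_{-2j}$ and $V_{2j+3}$, for $j<h$, and no others. These vertices are pairwise nonadjacent, so the matching is maximal.

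Suppose that exactly the changes $j,\ldots,h-1$ are in force. An augmenting path has odd length, so it joins $V_{-2j'}$ to $V_{2j''+3}$ for some $j',j''\ge j$. Since $4h-1<c$, its length is at least $4j+3$, with equality only if it runs directly from $V_{-2j}$ through $V_0$ to $V_{2j+3}$. Such a path exists, because $b_i\ge1$ for all odd $i\in[-2j,2j+2]$. All such paths have the same endpoints. The next phase therefore augments along exactly one of them, which undoes change $j$. By induction, $h$ phases are needed.
\end{proof}

\end{document}
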